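\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathscr}
\newcommand{\td}[1]{\widetilde{#1}}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\veps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\ECr}{event--selected $C^r$}

\title{Splicing One Event Surface at a Time\\ Yields Piecewise--Differentiable Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Burden, Sastry, Koditschek, and Revzen that an {\ECr} vector field has a piecewise--$C^r$ flow.
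Such a field may jump across finitely many hypersurfaces, which it crosses transversally but which may meet one another in any way.
We show that the property of having piecewise--$C^r$ impact maps survives when two vector fields are spliced along a single hypersurface.
The theorem follows by induction on the number of hypersurfaces, because the flow is itself an impact map once a clock is added to the state.
The argument never considers the order in which events occur, and it uses neither generalized derivatives nor a nonsmooth implicit function theorem.
It also gives uniqueness of integral curves, time--to--impact maps, and flowboxes.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider vector fields that are smooth away from finitely many hypersurfaces and that cross each of these hypersurfaces in a fixed direction.
They serve as models for systems in which several switches can occur at nearly the same instant, such as the footfalls of a trotting animal.
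Passage through one surface is classical~\cite{AG58,Fil88}, and first--order approximations for two intersecting surfaces appear in~\cite{Iva98,DL11}.
Existence and uniqueness of solutions under transversality hypotheses have been studied in much greater generality~\cite{Fil88,Bre88,LR24}.
For any number of surfaces, Burden, Sastry, Koditschek, and Revzen~\cite{BSKR16} proved that the flow is piecewise--$C^r$.%
\footnote{This is Theorem~1 in the arXiv version of~\cite{BSKR16} and Theorem~4 in the journal version. Section numbers cited below are those of the arXiv version.}

The difficulty is that neighboring trajectories can meet the surfaces in different orders.
The proof in~\cite[\S\S3.2--3.3]{BSKR16} follows a trajectory from region to region.
With each of the $2^n$ regions cut out by $n$ surfaces it associates two maps, one for each direction of time, that flow until a time budget is spent or the region is left.
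It composes these maps in lexicographic and reverse lexicographic order, computes the time derivative of the composite on a partition of the time axis, and integrates using the calculus of Bouligand derivatives.
The later papers~\cite{RB16,CRB22} take the theorem as their starting point.
For a related class of mechanical systems, Pace and Burden~\cite{PB17} enumerate the possible sequences of events and obtain continuity separately from a theorem of Ballard~\cite{Bal00}.

We proceed instead by induction on the number of surfaces.
Suppose a field equals $G^-$ before a surface $H$ and $G^+$ after it, where $G^\pm$ may themselves be discontinuous.
To find where the trajectory through a point meets a second surface $K$, first move along it to $H$, and then move from $H$ to $K$, forward or backward as required.
Each move is an impact map of $G^-$ or of $G^+$.
The choice between the two changes only where the move has length zero, so each move is continuous, and therefore piecewise--$C^r$ if the impact maps of $G^\pm$ are.
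This is the whole inductive step.

The ingredients are not new.
Concatenating solutions at a transversal surface, adjoining a clock, and localizing with a cutoff function are standard devices.
The idea of assembling the flow from smooth flows and impact times, using closure of the piecewise--$C^r$ class under composition, is due to~\cite{BSKR16}, where time is also carried along with the state.
Our contribution is the inductive hypothesis (Definition~\ref{def:adm}) and the observation that splicing preserves it (Lemma~\ref{lem:splice}); we are not aware of an earlier proof along these lines.

Section~\ref{sec:prelim} collects the background we need.
Section~\ref{sec:flow} proves the theorem, with no change in its hypotheses, and deduces the global flow.
Section~\ref{sec:impact} reads off time--to--impact maps and flowboxes from the same construction, and Section~\ref{sec:disc} compares the two proofs.

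\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{sec:nota}

Throughout, $r\in\set{1,2,\dots,\infty}$ and $B_n=\set{-1,+1}^n$.
The function $\sgn:\R^n\to B_n$ acts componentwise, with $\sgn 0=+1$.

A \emph{vector field} on an open set $D\subset\R^d$ is any map $F:D\to\R^d$.
An \emph{integral curve} of $F$ is a locally absolutely continuous map $\xi:I\to D$ on an interval such that $\dot\xi=F(\xi)$ almost everywhere; it is \emph{complete} if $I=\R$.
We say $F$ has \emph{unique integral curves} if any two that agree at one time agree wherever both are defined.
A \emph{flow domain} is an open set $\e{F}\subset\R\times D$ whose nonempty slices $\e{F}^x=\set{t:(t,x)\in\e{F}}$ are intervals containing $0$.
A \emph{flow} for $F$ is a map $\phi:\e{F}\to D$ such that each $\phi(\cdot,x)$ is an integral curve with $\phi(0,x)=x$.

If $h$ is $C^1$ and $Dh\,F\ge c>0$ at every point of an integral curve $\xi$, then integrating the chain rule gives
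\begin{equation}\label{eqn:mono}
h(\xi(t))-h(\xi(s))\ge c\,(t-s)\qquad\text{for } s\le t.
\end{equation}
So $\xi$ meets $\set{h=0}$ at most once, and exactly once if it is complete.

The proof relies on two textbook results.
One is the $C^r$ implicit function theorem.
The other is that a bounded $C^r$ vector field on $\R^m$ has unique integral curves and a $C^r$ flow defined on $\R\times\R^m$~\cite[Chapters~II and~V]{Har02}.

\subsection{Piecewise--Differentiable Functions}\label{sec:pcr}

A map $g$ on an open subset of $\R^m$ is \emph{piecewise--$C^r$}, or $PC^r$, if it is continuous and every point has a neighborhood carrying finitely many $C^r$ \emph{selection functions} $g_i$ such that $g(z)\in\set{g_i(z)}_i$ for each $z$ in that neighborhood~\cite[\S4.1]{Sch12}.
We use two immediate consequences of this definition.

\begin{description}
\item[Composition.] A composite of $PC^r$ maps is $PC^r$.
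Indeed, near a given point we may discard the selection functions that do not take the correct value there, and compose those that remain.
\item[Pasting.] Let $h:\R^m\to\R$ be continuous, and let two $PC^r$ maps on $\R^m$ agree on $\set{h=0}$.
The map equal to the first on $\set{h\le0}$ and to the second on $\set{h\ge0}$ is $PC^r$.
Indeed, it is continuous, and the two families of selection functions together serve for it.
\end{description}

\section{Local and Global Flow}\label{sec:flow}

We recall the class of vector fields in Section~\ref{sec:ecr}.
Section~\ref{sec:const} constructs the flow when the data are defined on the whole space, and Section~\ref{sec:local} reduces the theorem to that case.

\subsection{Event--Selected Vector Fields}\label{sec:ecr}

The next two definitions are those of~\cite[\S3.1]{BSKR16}.
Let $F$ be a vector field on an open set $D\subset\R^d$.

\begin{definition}[event function]\label{def:event}
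Let $U\subset D$ be open.
We call $h\in C^r(U,\R)$ an \emph{event function} for $F$ on $U$ if $Dh\,F$ is bounded below on $U$ by a positive constant.
\end{definition}

\begin{definition}[event--selected vector field]\label{def:ecr}
The field $F$ is \emph{{\ECr} at $\rho\in D$} if there are event functions $h_1,\dots,h_n$ for $F$ on an open neighborhood $U$ of $\rho$ such that, for each $b\in B_n$, the restriction of $F$ to the interior of
\[
D_b=\set{x\in U: b_j\,(h_j(x)-h_j(\rho))\ge0\ \text{for all } j}
\]
extends to a $C^r$ vector field $F_b$ on $U$.
\end{definition}

\noindent
The surfaces $\set{h_j=h_j(\rho)}$ may be tangent or may coincide, and $n$ may exceed $d$.

\subsection{Construction of the Flow by Splicing}\label{sec:const}

Fix a finite set $\e{H}\subset C^r(\R^m,\R)$ and a constant $c>0$.

\begin{definition}[admissible vector field]\label{def:adm}
A vector field $G$ on $\R^m$ is \emph{admissible} if:
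\begin{enumerate}[label=(A\arabic*)]
\item $Dh\,G\ge c$ on $\R^m$ for every $h\in\e{H}$;
\item $G$ has unique integral curves, and a complete one passes through every point;
\item for every $h\in\e{H}$ the \emph{impact map} $\psi_h:\R^m\to\R^m$ is $PC^r$, where $\psi_h(z)$ is the point at which the complete integral curve through $z$ meets $\set{h=0}$.
\end{enumerate}
\end{definition}

\noindent
By~\eqref{eqn:mono}, conditions (A1) and (A2) make $\psi_h$ well defined.
The point $\psi_h(z)$ lies in the future of $z$ if $h(z)<0$, lies in its past if $h(z)>0$, and equals $z$ if $h(z)=0$.

\begin{lemma}[smooth fields]\label{lem:smooth}
A bounded $C^r$ vector field satisfying \textup{(A1)} is admissible.
\end{lemma}

\begin{proof}
Condition (A2) holds, and the flow $\Phi$ is $C^r$.
Since $D_t(h\circ\Phi)\ge c$, the implicit function theorem shows that the unique solution $t=\tau(z)$ of $h(\Phi(t,z))=0$ is $C^r$.
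Hence so is $\psi_h(z)=\Phi(\tau(z),z)$.
\end{proof}

\begin{lemma}[splicing]\label{lem:splice}
Let $G^-$ and $G^+$ be admissible and let $h\in\e{H}$.
Then the field $G$ equal to $G^-$ on $\set{h<0}$ and to $G^+$ on $\set{h\ge0}$ is admissible.
\end{lemma}

\begin{proof}
Condition (A1) holds pointwise, so $h$ increases strictly along integral curves of $G$.

\emph{Uniqueness.}
Suppose two integral curves of $G$ are at $z$ at time $t_0$.
Just after $t_0$, both are integral curves of $G^+$ if $h(z)\ge0$, and of $G^-$ otherwise.
Just before $t_0$, both are integral curves of $G^-$ if $h(z)\le0$, and of $G^+$ otherwise.
So they agree near $t_0$.
The set of times at which they agree is thus open and closed in their common interval.

\emph{Existence.}
For $y\in\set{h=0}$, let $\gamma_y$ be the curve with $\gamma_y(0)=y$ that follows $G^-$ for $t\le0$ and $G^+$ for $t\ge0$.
By~\eqref{eqn:mono} it lies in $\set{h<0}$ for $t<0$ and in $\set{h>0}$ for $t>0$, so it is a complete integral curve of $G$.
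Writing $\psi^\pm$ for the impact maps of $G^\pm$, define
\[
\alpha(z)=\begin{cases}\psi^-_h(z),& h(z)\le0,\\ \psi^+_h(z),& h(z)\ge0.\end{cases}
\]
Every $z$ lies on $\gamma_{\alpha(z)}$: on its past half in the first case, and on its future half in the second.
This proves (A2).

\emph{Impact maps.}
Given $k\in\e{H}$, define on $\R^m$
\[
\beta(y)=\begin{cases}\psi^+_k(y),& k(y)\le0,\\ \psi^-_k(y),& k(y)\ge0.\end{cases}
\]
For $y\in\set{h=0}$, the curve $\gamma_y$ meets $\set{k=0}$ on its future half if $k(y)\le0$ and on its past half if $k(y)\ge0$.
In either case it does so at $\beta(y)$.
The impact map of $G$ is therefore
\begin{equation}\label{eqn:splice}
\psi_k=\beta\circ\alpha.
\end{equation}
Both branches of $\alpha$ are the identity on $\set{h=0}$, and both branches of $\beta$ are the identity on $\set{k=0}$.
So $\alpha$ and $\beta$ are $PC^r$ by pasting, and $\psi_k$ is $PC^r$ by composition.
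\end{proof}

We now apply the two lemmas with a clock as one of the functions in $\e{H}$.

\begin{proposition}[flow on the whole space]\label{prop:model}
Let $h=(h_1,\dots,h_n)\in C^r(\R^d,\R^n)$, and let $F_b$, $b\in B_n$, be bounded $C^r$ vector fields on $\R^d$ with $Dh_j\,F_b\ge c>0$ for all $j$ and $b$.
Then $F(x)=F_{\sgn h(x)}(x)$ has unique integral curves and a flow $\phi\in PC^r(\R\times\R^d,\R^d)$.
For each $j$, the unique solution $t=\mu_j(x)$ of $h_j(\phi(t,x))=0$ is also $PC^r$.
\end{proposition}

\begin{proof}
We may assume $c\le1$.
On $\R\times\R^d$, with points $z=(s,x)$, put $h_0(z)=s$, regard each $h_j$ as a function of $z$, and let $\e{H}=\set{h_0,h_1,\dots,h_n}$.
Let $G_b=(1,F_b)$.
We claim that for $0\le\ell\le n$ and any fixed signs $b_{\ell+1},\dots,b_n$, the field
\[
z\mapsto G_{(\sgn h_1(z),\,\dots,\,\sgn h_\ell(z),\ b_{\ell+1},\,\dots,\,b_n)}(z)
\]
is admissible.
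For $\ell=0$ this is Lemma~\ref{lem:smooth}.
Each field at stage $\ell\ge1$ is spliced along $\set{h_\ell=0}$ from two fields at stage $\ell-1$, so the claim follows from Lemma~\ref{lem:splice}.

Taking $\ell=n$ shows that $(1,F)$ is admissible.
Its integral curves are the curves $t\mapsto(s+t,\xi(t))$ with $\xi$ an integral curve of $F$.
By (A2), $F$ has unique integral curves and a flow $\phi$ on $\R\times\R^d$.
Finally,
\[
\psi_{h_0}(-t,x)=\bigl(0,\phi(t,x)\bigr),\qquad
\psi_{h_j}(0,x)=\bigl(\mu_j(x),\phi(\mu_j(x),x)\bigr)\quad(1\le j\le n),
\]
so $\phi$ and the $\mu_j$ are $PC^r$ by (A3).
\end{proof}

\subsection{Piecewise--Differentiable Flow}\label{sec:local}

A cutoff puts any {\ECr} field into the form just treated.

\begin{lemma}[localization]\label{lem:cutoff}
Let $F$ be {\ECr} at $\rho$, with event functions $h=(h_1,\dots,h_n)$ on $U$.
There are data $\td{h}$, $\td{F}_b$ satisfying the hypotheses of Proposition~\ref{prop:model}, and an open ball $W\subset U$ centered at $\rho$, such that $\td{h}=h-h(\rho)$ on $W$ and the fields $F$ and $\td{F}(x)=\td{F}_{\sgn\td{h}(x)}(x)$ have the same integral curves in $W$.
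\end{lemma}

\begin{proof}
Assume $\rho=0$ and $h(0)=0$, and choose $f>0$ with $Dh_j\,F\ge f$ on $U$ for all $j$.
Let
\[
O_b=\set{x\in U: b_jh_j(x)>0\ \text{for all } j}\subset\Int D_b.
\]
If $0\in\overline{O_b}$, then $Dh_j(0)F_b(0)\ge f$ by continuity, because $F_b=F$ on $O_b$.
If $0\notin\overline{O_b}$, replace $F_b$ by the constant field $F(0)$, which satisfies the same inequality.

Take a smooth function $\kappa$ that is supported in the unit ball and equals $1$ on the ball of radius $1/2$.
For small $\veps>0$, define on $\R^d$
\[
\td{F}_b(x)=F_b(0)+\kappa(x/\veps)\bigl(F_b(x)-F_b(0)\bigr),\qquad
\td{h}(x)=Dh(0)x+\kappa(x/\veps)\bigl(h(x)-Dh(0)x\bigr).
\]
These maps are $C^r$, and $\td{F}_b$ is bounded.
As $\veps\to0$ we have $\td{F}_b\to F_b(0)$ and $D\td{h}\to Dh(0)$ uniformly on $\R^d$; for the latter, note that the derivative of $\kappa(x/\veps)$ is $O(1/\veps)$ while $h(x)-Dh(0)x=o(\veps)$ for $|x|\le\veps$.
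Fix $\veps$ so small that $D\td{h}_j\,\td{F}_b\ge f/2$ for all $j$ and $b$, and that the ball $W=\set{|x|<\veps/2}$ misses every $O_b$ with $0\notin\overline{O_b}$.

On $W$ we then have $\td{h}=h$, and $\td{F}=F$ off the surfaces $\set{h_j=0}$.
By~\eqref{eqn:mono}, an integral curve in $W$ of either field is on these surfaces for at most $n$ instants, so it is an integral curve of the other field as well.
\end{proof}

\begin{theorem}[local flow]\label{thm:flow}
Let $F$ be {\ECr} at $\rho\in D$.
Then $F$ has a flow $\phi\in PC^r(\e{F},D)$ on a flow domain $\e{F}=J\times V$ containing $(0,\rho)$, and
\begin{equation}\label{eqn:flow}
\forall (t,x)\in\e{F}:\quad \phi(t,x)=x+\int_0^tF(\phi(s,x))\,ds.
\end{equation}
Moreover, every integral curve $\xi:I\to D$ of $F$ with $\xi(0)=x\in V$ agrees with $\phi(\cdot,x)$ on $I\cap J$.
\end{theorem}

\begin{proof}
Take $\td{F}$ and $W$ from Lemma~\ref{lem:cutoff}, and let $\td\phi$ be the $PC^r$ flow of $\td{F}$ given by Proposition~\ref{prop:model}.
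By continuity there are an open interval $J\ni0$ and an open set $V\ni\rho$ with $\td\phi(J\times V)\subset W$.
Let $\phi=\td\phi|_{J\times V}$.
Each $\phi(\cdot,x)$ is an integral curve of $\td{F}$ in $W$, hence of $F$, and~\eqref{eqn:flow} is the integral form of this statement.

Near any time at which $\xi$ and $\phi(\cdot,x)$ agree, both lie in $W$ and so are integral curves of $\td{F}$, which has unique integral curves.
The set of such times is therefore open and closed in $I\cap J$, and it contains $0$.
\end{proof}

Since $PC^r$ maps are locally Lipschitz and Bouligand differentiable~\cite[\S4.1]{Sch12}, the flow has these properties too.
The global statement follows as it does for smooth fields.

\begin{corollary}[global flow]\label{cor:flow}
If $F$ is {\ECr} at every point of $D$, then it has a unique maximal flow $\phi:\e{F}\to D$.
This flow is $PC^r$, and:
\begin{enumerate}[label=(\alph*)]
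\item $\phi(\cdot,x)$ is the unique maximal integral curve starting at $x$, for each $x\in D$;
\item $\e{F}^{\phi(s,x)}=\e{F}^x-s$ whenever $s\in\e{F}^x$;
\item each set $D_t=\set{x:(t,x)\in\e{F}}$ is open, and $\phi(t,\cdot):D_t\to D_{-t}$ is a $PC^r$ homeomorphism with inverse $\phi(-t,\cdot)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:flow}, integral curves that agree at one time agree at nearby times, hence on their common interval.
So the integral curves starting at $x$ combine into a maximal one, $\phi(\cdot,x):\e{F}^x\to D$, and every flow is a restriction of the resulting map $\phi$.
This gives (a).
Translating time gives (b) and the law $\phi(t,\phi(s,x))=\phi(t+s,x)$.

Fix $(t,x)\in\e{F}$, and cover the compact arc from $x$ to $\phi(t,x)$ by finitely many of the sets $V$ in Theorem~\ref{thm:flow}.
If $N$ is their union, then $\phi$ is defined and $PC^r$ on $(-\veps,\veps)\times N$ for some $\veps>0$.
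Choose an integer $p>|t|/\veps$.
For $(s,y)$ near $(t,x)$, continuity shows that the points $y_0=y$, $y_{i+1}=\phi(s/p,y_i)$, $0\le i<p$, are defined and lie in $N$.
Then $(s,y)\in\e{F}$ and $\phi(s,y)=y_p$.
Thus $\e{F}$ is open and $\phi$ is $PC^r$ by composition, and (c) follows from (b) and the law above.
\end{proof}

\section{Time--to--Impact and Flowbox}\label{sec:impact}

In~\cite[\S4]{BSKR16}, time--to--impact maps are obtained from the nonsmooth implicit function theorem of Ralph and Scholtes~\cite{RS97}, and flowboxes from these maps together with Brouwer's invariance of domain.
Here both come out of Proposition~\ref{prop:model}.
Let $F$ be {\ECr} at $\rho$, let $\phi$ be its local flow, and let $\sigma$ be an event function for $F$ on a neighborhood of $\rho$.

\begin{corollary}[time--to--impact]\label{cor:impact}
There is a $PC^r$ function $\mu$ near $\rho$ such that $\mu(\rho)=0$ and $\sigma(\phi(\mu(x),x))=\sigma(\rho)$.
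\end{corollary}

\begin{proof}
Shrink $U$ and append $h_{n+1}=\sigma$ to the event functions.
Definition~\ref{def:ecr} still holds, since each new region lies in an old one.
Apply Lemma~\ref{lem:cutoff} and Proposition~\ref{prop:model}, and let $\mu=\mu_{n+1}$.
Then $\mu(\rho)=0$, so for $x$ near $\rho$ the arc from $x$ to $\td\phi(\mu(x),x)$ stays in $W$.
There $\td\phi$ agrees with $\phi$, and $\td{h}_{n+1}=\sigma-\sigma(\rho)$.
\end{proof}

\begin{corollary}[flowbox]\label{cor:flowbox}
There is a homeomorphism $\chi$ from a neighborhood of $\rho$ onto a neighborhood of $0\in\R^d$ such that $\chi$ and $\chi^{-1}$ are $PC^r$ and $\chi(\phi(t,x))=\chi(x)+(t,0,\dots,0)$ for as long as the trajectory stays in the domain of $\chi$.
\end{corollary}

\begin{proof}
Keep the notation of the preceding proof, and let $\Sigma$ be the $C^r$ hypersurface $\{\td{h}_{n+1}=0\}$.
Every complete integral curve of $\td{F}$ meets $\Sigma$ exactly once.
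Hence $x\mapsto(-\mu(x),\td\phi(\mu(x),x))$ is a bijection from $\R^d$ to $\R\times\Sigma$ with inverse $\td\phi|_{\R\times\Sigma}$, and it carries $\td\phi$ to translation in the first coordinate.
Express $\Sigma$ in a $C^r$ chart centered at $\rho$, and restrict to a small neighborhood of $\rho$ in $W$.
The resulting map and its inverse are $PC^r$ by composition.
\end{proof}

\section{Discussion}\label{sec:disc}

The proof rests on the choice of inductive hypothesis.
Had we assumed only that $G^-$ and $G^+$ have $PC^r$ flows, splicing them would require solving a nonsmooth equation for the crossing time.
Assuming instead that all their impact maps are $PC^r$ supplies the crossing point directly, and~\eqref{eqn:splice} returns the same hypothesis for the spliced field.
The implicit function theorem is then needed only for smooth fields.

Several parts of the original argument disappear as a result.
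There are no budgeted exit times, no ordering of the regions, and no separate constructions for forward and backward time.
No derivative of a nonsmooth map is computed, because the curves $\gamma_y$ are integral curves by construction.
Simultaneous events and tangent surfaces need no attention, because each step introduces only one surface of discontinuity.

The gain is in the proof and not in computation.
Fully expanded, the recursion~\eqref{eqn:splice} composes $2^n$ smooth impact maps, whereas a trajectory near $\rho$ undergoes at most $n$ events.
For evaluating the Bouligand derivative of the flow, the saltation matrices of~\cite{BSKR16} and the polynomial--time algorithm of~\cite{CRB22} remain the appropriate tools.

\end{document}
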